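\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\D{{\mathbb D}}
\def\Chat{{\widehat{\mathbb C}}}
\def\A{{\mathcal A}}\def\HO{{\mathcal H_0}}\def\Lt{{\mathcal L_t}}
\def\bb{{\mathfrak b}}\def\eps{\varepsilon}\def\vt{\vartheta}
\def\md{\operatorname{mod}}\def\dist{\operatorname{dist}}
\def\im{\operatorname{Im}}\def\re{\operatorname{Re}}
\def\df#1{\textbf{\textit{#1}}}
\def\step#1{\par\smallskip\noindent{\bf #1}}

\title[Irrational Fjords]{Antipode Preserving Cubic Maps:\\ Irrational Fjords}
\author{Claude}
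\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the family $z^2(q-z)/(1+\bar qz)$, the central hyperbolic component has a
fjord running out to infinity for each rational rotation number with odd
denominator. We prove the conjecture of Bonifant, Buff and Milnor that the
corresponding limb is a single point, and we show that irrational fjords exist.
Whether an irrational number has a fjord depends on the \emph{parity} of its
continued fraction denominators $n_k$, as well as on their growth. We give an
arithmetic criterion which is necessary and sufficient whenever
$\log n_{k+1}$ is bounded by a power of $n_k$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Every map in the family
$$f(z)=f_q(z)=z^2\,\frac{q-z}{1+\bar qz}$$
commutes with the antipodal map $\A(z)=-1/\bar z$, and has critical fixed points
at $0$ and $\infty$. For $q\ne0$ there are two free critical points $c_0$ and
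$\A(c_0)$, with $|c_0|$ comparable to $|q|$. Up to conjugacy, $f_q$ depends only
on $s=q^2$. The $s$-plane is compactified by a circle of points $\infty_t$, where
$t\in\R/\Z$. As $s\to\infty_t$, the map tends to the rotation
$z\mapsto e^{2\pi it}z$, locally uniformly on $\C^*$. Bonifant, Buff and Milnor
\cite{BBM} describe this plane as follows.

\smallskip
$\bullet$ In the \df{central hyperbolic component} $\HO$ the Julia set is a
Jordan curve. The B\"ottcher coordinate of $c_0$ defines a diffeomorphism
$\bb:\HO\to\D$. The radius of angle $\vt$ corresponds to a \df{parameter ray}
$\mathcal R_\vt$.

$\bullet$ Along $\mathcal R_\vt$, the Julia points which are visible from both
$0$ and $\infty$ have a \df{rotation number} $\rho(\vt)$, continuous and monotone
in $\vt$. If $t$ is irrational or has odd denominator, then $\rho^{-1}(t)$ is a
single angle $\vt_t$, with binary digits
$\lfloor\frac12+(j+1)t\rfloor-\lfloor\frac12+jt\rfloor$, $j\ge0$
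\cite[Theorem 5.8]{BBM}.

$\bullet$ (\df{Fjord Theorem} \cite[Theorem 7.1]{BBM}.) If $t$ is rational with
odd denominator, then $\mathcal R_{\vt_t}$ lands at $\infty_t$.

$\bullet$ These rays cut the plane into sectors, and so extend the rotation
number continuously to all $s\neq0$. The points outside $\HO$ with rotation
number $t$ form the \df{limb} $\Lt$. It is compact and connected, and contains
$\infty_t$ as well as the accumulation set of $\mathcal R_{\vt_t}$
\cite[\S7]{BBM}.
\smallskip

Let us say that $t$ \df{has a fjord} if $\mathcal R_{\vt_t}$ lands at
$\infty_t$. This certainly holds if the limb is \df{trivial}, that is, equal to
$\{\infty_t\}$. Two problems are left open in \cite{BBM}. Conjecture 7.12 there
states that the limbs of odd denominator are trivial, and Remark 7.10 asks whether
there are irrational fjords. (It is shown there that the conjecture would produce
such fjords by a Baire argument, which does not say which numbers occur.)

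\begin{definition}\label{D-Y}
Let $p_k/n_k$ be the convergents of an irrational number $t$, with $n_0=1$. Put
$$B_{\rm odd}(t)=\sum_{n_k\ \rm odd}\frac{\log n_{k+1}}{n_k},\qquad
Y(t)=\lim_{k\to\infty}\Lambda_0\circ\cdots\circ\Lambda_k(0),$$
where
$$\Lambda_k(w)=w+\frac1{n_k}\begin{cases}\log n_{k+1}&\text{if $n_k$ is odd,}\\
\log(n_k+n_{k+1}w)&\text{if $n_k$ is even.}\end{cases}$$
\end{definition}

Thus $B_{\rm odd}\le Y\le\infty$. For a \df{Brjuno number}, one with
$\sum(\log n_{k+1})/n_k<\infty$, both are finite. (See the Appendix.)

\begin{main}
{\bf(a)} If $t$ is rational with odd denominator, then $\Lt$ is trivial.

{\bf(b)} If $t$ is irrational, every finite point $q^2\in\Lt$ satisfies
$\log|q|\ge c\,B_{\rm odd}(t)-C$, with absolute constants $c,C>0$. Hence if
$B_{\rm odd}(t)=\infty$, then $\Lt$ is trivial and $t$ has a fjord.

{\bf(c)} If $Y(t)<\infty$, then no path in $\HO$ lands at $\infty_t$. In
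particular $t$ has no fjord.

{\bf(d)} Suppose that, for some exponent $\gamma$,
\begin{equation}\label{growth}
\log n_{k+1}\le n_k^{\,\gamma}\qquad\text{whenever $n_k$ is even.}
\end{equation}
Then:\quad $t$ has a fjord $\iff$ $\Lt$ is trivial $\iff$ $Y(t)=\infty$.
\end{main}

So the numbers with fjords form a residual set of measure zero. They are
\emph{not} simply the non-Brjuno numbers. For example, let the partial quotients
$a_{k+1}$ be alternately $2$ and $2^{n_k}$. Then $t$ is not Brjuno, and the $n_k$
are alternately odd and even. If the large quotients follow the odd denominators,
there is a fjord. If they follow the even denominators, there is none.

\begin{remark}{\bf What is left undecided?}
One would like a criterion valid for every irrational number, and we fall short of
this. The numbers not covered are those with $B_{\rm odd}(t)<\infty=Y(t)$ for
which \eqref{growth} fails. Our estimates at denominator $n$ lose a fixed power of
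$n$, and \eqref{growth} is what makes this loss harmless.
\end{remark}

For Brjuno $t$, Herman rings of large modulus are provided by \cite{BFGH,R}, so
that the limb is expected to be non-trivial. Lim \cite{L} treats the landing of
the resulting hairs for bounded type, and Lodge and Mukherjee \cite{LM} study the
tongues attached to even denominators. None of these papers addresses irrational
fjords. Part (b) is analogous to the upper bounds for the size of Siegel disks due
to Yoccoz \cite{Y1} and Buff and Ch\'eritat \cite{BC}. Necessity of the Brjuno
condition has recently been extended to all polynomials by Dudko, Luo and Zhang
\cite{DLZ}, building on \cite{DL}. We use none of these results. The even case of
$\Lambda_k$ resembles the functions in Yoccoz's description of Herman numbers
\cite{Y2} and in Cheraghi's model \cite{Ch}.

\subsection*{Outline of the Main Concepts and Results.}
In Section~\ref{s2} we study the annulus on which $f^{\circ n}$ is close to the
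identity. Since $f^{\circ n}$ has only $O(n)$ critical values, closeness of order
$1/K$ forces this annulus to extend by a further modulus $(c/n)\log K$
{\bf(Lemma~\ref{gain})}.

In Section~\ref{s3} we show that the rotation number cannot be very close to
$p/n$, with $n$ odd, while the rays of rotation number $p/n$ converge quickly to a
repelling cycle {\bf(Lemma~\ref{tails})}. Part (a) follows.

In Section~\ref{s4} we deduce that such an annulus must be present whenever the
rotation number is close to $p/n$ {\bf(Theorem~\ref{barrier})}.
Section~\ref{s5} adds up the moduli, and proves (b) and (d).

In Section~\ref{s6} we prove (c), by constructing approximately invariant annuli
along a path.

\subsection*{Conventions.}
The letters $c,C$ denote positive absolute constants, which may change from line
to line. A number is \df{$n$-large} if it exceeds $(2n)^C$ for a sufficiently
large $C$. We write $D_r=\{|w|<r\}$ and $S_h=\{|\im Z|<h\}$, so that $S_h/\Z$ has
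modulus $2h$. A set is \df{symmetric} if it is invariant under $\A$. A symmetric
connected open set contains a symmetric Jordan curve, whose two sides are
interchanged by $\A$. Hence it separates antipodal points, and meets every
symmetric connected set. In Sections~\ref{s2}--\ref{s5}, unless otherwise stated,
$s\in\HO$ and $|\bb(s)|\ge1/2$, so that $|q|\ge c$.

\section{Flat Points and Belts.}\label{s2}

Fix $n\ge1$ and put $g=f^{\circ n}$.

\begin{definition}
A \df{flat disk} of size $K$ at $z$ is a univalent map $\Psi:D_K\to\C^*$ with
$\Psi(0)=z$, such that $g\circ\Psi=\Psi\circ\chi$ on $D_{K-1}$ with
$|\chi(w)-w|<1$. Let $E_K$ be the open symmetric set of points which have a flat
disk of size $>K$. It has at most one symmetric component. If this exists, it is
called $\Omega_K$. Adding to $\Omega_K$ the complementary components which contain
neither $0$ nor $\infty$, we obtain a symmetric annulus $A_K$.
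\end{definition}

We always take $K\ge C$. For $z\in E_K$ we have $\Psi(w)\in E_{K-|w|}$, and the
inequalities of Cauchy and Koebe give
\begin{equation}\label{koebe}
|g(z)-z|\le C|\Psi'(0)|\le C|z|/K,\qquad |g'(z)-1|\le C/K.
\end{equation}

\begin{lem}\label{basic}
We have $f^{\circ j}(E_K)\subset E_{K-4}$ for $j\le n$. If $\Omega_K$ exists, then
a branch $\phi$ of $f^{-1}$ embeds $A_K$ into $A_{K-5}$, commuting with $\A$ and
preserving winding numbers about $0$. Furthermore
$\md A_K\le\frac1\pi\log|q|+C$.
\end{lem}

\begin{proof}
On $D_{K-4}$ we have $|\chi'-1|\le1/3$. So $\chi$ is injective there, and
$f^{\circ j}\circ\Psi$ is a flat disk of size $K-4$.

Next, $g$ is injective on $E_K$. For suppose that $g(z_1)=g(z_2)$, with flat disks
satisfying $|\Psi_1'(0)|\ge|\Psi_2'(0)|$. By \eqref{koebe},
$z_2\in\Psi_1(D_C)$, where $g$ is injective. By Rouch\'e's theorem, each point of
$E_K$ has a preimage under $g$ in $E_{K-1}$. Composing this branch of $g^{-1}$
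with $f^{\circ(n-1)}$, we obtain $\phi:\Omega_K\to\Omega_{K-5}$.

No complementary component of $\Omega_K$ contains both free critical values. Hence
each component of $A_K\smallsetminus\Omega_K$ lies in a Jordan disk
$\Delta\subset\C^*$, with $\partial\Delta\subset\Omega_K$, containing at most one
critical value. The components of $f^{-1}(\Delta)$ are disks in $\C^*$, and
$\phi(\partial\Delta)$ bounds one of degree one. So $\phi$ extends over $\Delta$,
with image in $A_{K-5}$.

A symmetric Jordan curve in $\phi(A_K)$ encloses the double zero at the origin,
and exactly one of the zero $q$ and the pole $\A(q)$. Its image therefore has
winding number $3$ or $1$, and by injectivity it is $1$. Finally, $\phi(A_K)$
avoids $c_0$ and $\A(c_0)$. An annulus separating $0$ from $\infty$ contains a
round annulus of the same modulus up to a constant, and this gives the bound.
\end{proof}

It follows that $\frac1{2\pi i}\log(f(z)/z)$ has a continuous branch on
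$\Omega_K$. Its sum over $z,f(z),\dots,f^{\circ(n-1)}(z)$, for
$z\in\Omega_{K+4}$, is within $C/K$ of an integer $p$. The class of $p$ modulo $n$
will be called the \df{type}. It does not depend on $z$ or $K$, and is locally
constant in $q$.

\begin{lem}\label{gain}
If $K$ is $n$-large and $\Omega_K$ exists, then
$$\md A_{K^c}\ \ge\ \md A_K+\frac cn\log K.$$
\end{lem}

\begin{proof}
Let $P$ be the set of finite critical values of $g$. It contains $0$, and has at
most $2n+1$ points. Put $d(z)=\dist(z,P)$ and $v(z)=|g(z)-z|/d(z)$.

\step{First Step (Avoiding the critical values).} We construct a connected set
$\Gamma\subset\Omega_{K/2}$ on which $v\le K^{-1/2}$, such that the components of
$\Chat\smallsetminus\Gamma$ containing $0$ and $\infty$ miss $A_K$.

For $a\in P\cap E_{K/2}$, let $\Delta_a$ be the open disk with center $a$ and
radius $2\sqrt K|g(a)-a|$. Suppose that $z\in E_{3K/4}$ and $v(z)>K^{-1/2}$. Then
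the nearest point $a\in P$ lies in $\Psi(D_{C\sqrt K})$, where $\Psi$ is the flat
disk at $z$. The bound on $g'-1$ then shows that $z\in\Delta_a$.

Let $\Sigma$ be a component of $\bigcup\overline\Delta_a$ which contains a point
$z\in\Omega_K$, and let $\delta$ be the largest value of $|g(a)-a|$ among its
centers. The diameter of $\Sigma$ is at most $Cn\sqrt K\delta$, which is much less
than $K\delta$. Applying \eqref{koebe} in the flat disk at that center, we find
$|g(z)-z|\ge\delta/2$. Therefore $\Sigma\subset\Psi(D_{K/4})$, where $\Psi$ is the
flat disk at $z$. In particular $\partial\Sigma\subset E_{3K/4}$, so that
$v\le K^{-1/2}$ on $\partial\Sigma$. We obtain $\Gamma$ from $\Omega_K$ by
removing each such $\Sigma$, with its holes filled in, and adding its boundary.

\step{Second Step (Near the identity).} Let $\eta$ be a small absolute constant.
For $K^{-1/2}<\eps\le\eta$, let $V_\eps$ be the component of $\{v<\eps\}$
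containing $\Gamma$. We claim that, if $z\in V_\eps$ and $d=d(z)$, then
\begin{equation}\label{near}
|g(\zeta)-\zeta|\le C\eps^c d\qquad\text{for }|\zeta-z|\le d/2.
\end{equation}
Since $V_\eps$ surrounds the origin, it contains an arc $\gamma$ from $z$ to the
circle $|\zeta-z|=d/4$, lying inside this circle. The branch $G$ of $g^{-1}$ which
sends $g(z)$ to $z$ is univalent on $|\zeta-z|<d$. It moves points of the
continuum $g(\gamma)$ by at most $2\eps d$. By Koebe's theorem,
$|G(\zeta)-\zeta|\le Cd$ for $|\zeta-z|\le0.9\,d$. The two constants theorem
improves this to $C\eps^cd$ for $|\zeta-z|\le0.8\,d$, and \eqref{near} follows.

In particular $V_\eps\subset\Omega_{c\eps^{-c}}$. The argument can also be
repeated a bounded number of times, moving around a circle. Thus if $a\in P$, if
the annulus $r/10<|\zeta-a|<10r$ misses $P$, and if $V_\eta$ meets the circle
$|\zeta-a|=r$, then $|g(\zeta)-\zeta|\le r$ throughout $0.9\,r<|\zeta-a|<1.1\,r$.

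\step{Third Step (Length and area).} The function
$$u=\log(\eta/v)=\min_{a\in P}\ \log\left|\frac{\eta\,(z-a)}{g(z)-z}\right|$$
is positive and superharmonic on $V_\eta$, and vanishes on the boundary. Let $W$
be the part of $V_\eta$ where $u<1$. We claim that $\int_W|\nabla u|^2\le Cn$.

By \eqref{near} we have $|\nabla u|\le C/d$ on $W$. We use the thick-thin
decomposition of $\C\smallsetminus P$, a surface of hyperbolic area $O(n)$
(compare \cite{BP}). There are at most $Cn$ round annuli $r<|z-a|<r'$, with
$a\in P$ and $0\le r<r'\le\infty$, such that the enlarged annuli
$r/10<|z-a|<10r'$ miss $P$, and such that the integral of $d^{-2}$ over the rest
of the plane is at most $Cn$. So it suffices to bound the contribution of one such
annulus by a constant.

Since $V_\eta$ is connected, the radii which it meets form an interval. By the
Second Step, $\omega=(g(z)-z)/(z-a)$ is holomorphic and bounded on a slight
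enlargement of the corresponding subannulus. Hence $\omega$ has bounded Dirichlet
integral on the subannulus. At points of $W$ in this subannulus we have
$|\omega|\ge c$ and $u=\log|\eta/\omega|+\log(d/|z-a|)$. The last term has
gradient at most $Cr/|z-a|^2$. This proves the claim.

Now put $L=\log(\eta\sqrt K)$, so that $u\ge L$ on $\Gamma$. With $\mu=-\Delta u$,
Green's formula gives
$$\int_{u<L}|\nabla u|^2=\int\min(u,L)\,d\mu\le L\int\min(u,1)\,d\mu
=L\int_W|\nabla u|^2\le CnL.$$
Along any curve from $\Gamma$ to the complement of $V_\eps$, where
$\eps=\eta e^{-L/2}$, the function $u$ drops from $L$ to $L/2$. So these curves
have extremal length at least $L/(Cn)$. Since $V_\eps\subset\Omega_{K^c}$, the
lemma follows from the Gr\"otzsch inequality.
\end{proof}

\begin{definition}
A \df{chart} is a holomorphic map $\psi$ from a strip $S_{h'}$ to $\C^*$ which
embeds $S_{h'}/\Z$ with winding number $+1$, and satisfies
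$\psi(\bar Z+\frac12)=\A\psi(Z)$. Every symmetric annulus in $\C^*$ is the image
of a chart. A \df{belt} with \df{height} $h$, \df{angle} $\alpha\in\R$ and
\df{error} $\eps$ is a chart together with a holomorphic map $F:S_h\to S_{h'}$
such that
$$f\circ\psi=\psi\circ F,\qquad|F(Z)-Z-\alpha|\le\eps.$$
\end{definition}

\begin{lem}\label{belt}
Suppose that $K$ is $n$-large, that $\Omega_{K^2}$ exists with type $p$, and that
$\md A_{2K}\ge10/n$. Then for some $K'\in[K,2K]$ the chart of $A_{K'}$ is a belt
with angle $p/n$, error $K^{-1/3}$, and height $\frac12\md A_{K'}-3/n$.
\end{lem}

\begin{proof}
First, $\md A_K-\md A_{2K}\le C\log K$. If $|q|\le K^4$, this follows from
Lemma~\ref{basic}. Otherwise $g(z)/z$ is constant up to $O(K^{-2})$ on the annulus
$2K^3/|q|<|z|<|q|/(2K^3)$. Since $\Omega_{K^2}$ meets the unit circle, this
constant is $1+O(K^{-2})$. So a slightly smaller annulus lies in $\Omega_{2K}$,
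and Lemma~\ref{basic} applies again.

We can therefore choose $K'$ with
$\md A_{K'}-\md A_{K'+5}\le\sigma=CK^{-1}\log K$. In the charts, both the
inclusion and the branch $\phi$ from $A_{K'+5}$ to $A_{K'}$ become univalent maps
$I:S_h\to S_{h+\sigma/2}$ commuting with $Z\mapsto\bar Z+\frac12$. Comparing
areas, $\int_{S_h/\Z}|I'-1|^2\le\sigma$. Expanding $I(Z)-Z$ in a Fourier series,
we see that $I$ is within $C\sqrt{n\sigma}$ of a real translation on $S_{h-1/n}$.
Hence $f$ is represented, on $S_{h-2/n}$, by a map $F$ within $C\sqrt{n\sigma}$ of
a real translation $Z+\alpha$.

The real axis contains a point $Z$ of $\Omega_{K^2}$. Half of its flat disk lies
in $A_{K'}$, so Koebe's theorem gives $F^{\circ n}(Z)=Z+p+O(K^{-2})$ for a
suitable lift $F$. Thus $|\alpha-p/n|\le C\sqrt{n\sigma}$.
\end{proof}

Combining the last two lemmas, we have the following.

\begin{coro}\label{extend}
If $K$ is $n$-large and $\Omega_K$ exists with type $p$, then there is a belt with
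angle $p/n$, error $K^{-c}$, and height at least
$\frac12\md A_K+\frac cn\log K$.\qed
\end{coro}

\section{Doubly Visible Points near a Repelling Cycle.}\label{s3}

Fix $p/n$ in lowest terms with $n$ odd. Let $\Theta_t$ denote the minimal set with
rotation number $t$ under angle doubling, and put $\Theta=\Theta_{p/n}$. Let
$\beta(x+iy)$ be the point in the basin of zero with B\"ottcher coordinate
$e^{2\pi i(x+iy)}$, so that $f(\beta(w))=\beta(2w)$. We call $y$ the \df{height}.
The critical point $c_0$ corresponds to a point $\vt+iy_0$. The map $\beta$ is
defined, and injective modulo $1$, on the upper half-plane with vertical slits
removed below the iterated preimages of this point.

We will assume that, for some integer $N\ge10$,
\begin{equation}\label{hyp}
|\rho(\vt)-p/n|\le\frac1{nN},\qquad y_0\le2^{-N}\dist(\vt,\Theta).
\end{equation}
The second condition says exactly that no slit meets the cones
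$\theta+\mathcal V$, where $\theta\in\Theta$ and
$\mathcal V=\{\omega:\im\omega>2^{-N}|\re\omega|\}$. By the formula for the digits
of $\vt_t$, the first condition implies that
\begin{equation}\label{close}
|\vt-\vt_{p/n}|\le2^{2-N/2}.
\end{equation}
Fix $\theta\in\Theta$. The ray of angle $\theta$ lands at a repelling point $\xi$
of period $n$. Put $\mu=g'(\xi)$ and $\sigma=\log|\mu|$. Since $n$ is odd,
\emph{the cycle of $\xi$ is disjoint from its antipode}.

\begin{lem}\label{tails}
Assume \eqref{hyp}.

{\bf(i)} If $|\mu|\le2$, then $|\mu-1|\le C\sqrt{n\sigma}$.

{\bf(ii)} Let $Q\ge\max(n,1/\sigma)$. Suppose that there is a univalent map
$\Psi:\D\to\C^*$, with $\Psi(0)=\xi$ and $\Psi(\mu\zeta)=g(\Psi(\zeta))$, whose
image contains the part of the ray below height $2^{-Q}$. Then $N\le CQ^3$.
\end{lem}

Part (i) is a form of the Pommerenke--Levin--Yoccoz inequality \cite{P}. For (ii)
we combine the same torus with Beurling's length-area estimate.

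\begin{proof}
\step{First Step (The torus).} For small $\omega\in\mathcal V$, let
$\lambda(\omega)$ be the logarithm of the linearizing coordinate of
$\beta(\theta+\omega)$. Extend $\lambda$ to $\mathcal V$ by the relation
$\lambda(2^n\omega)=\lambda(\omega)+\log\mu$. It embeds the annulus
$\mathcal V/2^n$ into the torus $\C/(2\pi i\Z+\Z\log\mu)$, which has area
$2\pi\sigma$.

Consider a curve of hyperbolic length $\ell\ge1$ along which the disks of radius
$\frac14\im\omega$, taken at unit spacing, lie in $\mathcal V$ and have bounded
overlap in $\mathcal V/2^n$. By the mean value and Cauchy--Schwarz inequalities,
its image under $\lambda$ has length at most $C\sqrt{\ell\sigma}$. Applied to one
period of the imaginary axis, this proves (i).

To prove (ii), suppose that $N>CQ^3$, and put
$$L=\lfloor N/20\rfloor,\qquad r=\sigma L/(2n).$$
Let $|\re\omega|\le2^{-L}$ and $2^{-3L}\le\im\omega\le2^{-L}$. Applying the
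estimate to the circular arc from $i|\omega|$ to $\omega$, we find
\begin{equation}\label{deep}
\re\lambda(\omega)\le-\frac{\sigma(L-Q-1)}n+\sigma+C\sqrt{\sigma L}\le-(r+1).
\end{equation}
The same holds for $2^{-j}\omega$ with $j>0$.

For $0\le j<n$ and $r'\ge2\sigma$, let
$U_j(r')=f^{\circ j}\Psi(\{|\zeta|<e^{-r'}\})$. This is a univalent image of a
round disk, and contains only one fixed point of $g$. Since $r/2-2\sigma$ is
large, Koebe's theorem shows that the disks $U_j(r/2)$ and their antipodes are
pairwise disjoint. The pullback of $U_j(r')$ along the cycle lies in
$U_{j-1}(r')$. The orbit of a point of $U_j(r/2)$ stays in the disks
$U_i(2\sigma)$ for more than $L/10$ steps.

\step{Second Step (Good times).} By \cite[\S\S4--5]{BBM}, the doubly visible Julia
points form a non-empty symmetric invariant set. Each such point $z$ is the
landing point of a ray, or a left or right limit ray, whose angle belongs to
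$\Theta_t$, where $t=\rho(\vt)$. Let $\gamma_i(y)$ be the $i$-th image of this
ray, parametrized by height, so that $f(\gamma_i(y))=\gamma_{i+1}(2y)$.

The binary digits of an angle in $\Theta_t$ have the form
$\lfloor x+(i+1)t\rfloor-\lfloor x+it\rfloor$, or the same with ceilings
\cite{BS}. Put $x_i=x+i(t-p/n)$. Call $i$ \df{good} if $x_i,\dots,x_{i+L}$ lie in
one component of $\R\smallsetminus\frac1n\Z$. (If $t=p/n$ we can choose $x$ so
that every $i$ is good.) By \eqref{hyp}, the good times have lower density greater
than $0.9$, and consecutive good times differ by at most $L+3$. If $i$ is good,
the angle of $\gamma_i$ shares $L$ digits with some $2^j\theta\in\Theta$. Write
$U^i$ for the corresponding $U_j$. By \eqref{deep},
$$\gamma_i(y)\in U^i(r+1)\qquad\text{for }2^{-3L}\le y\le2^{-L}.$$

\step{Third Step (Pulling back).} We claim that $\gamma_i(y)\in U^i(r)$ for all
good $i$ and all $y\le2^{-L}$. Assume this for $y\ge y_1$, where
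$y_1\le2^{-3L}$. We prove it for $y\ge y_1/2$.

Let $i+k$ be the next good time after $i$. The arc
$\gamma_i([2^{-k}y_1,2^{-L-k}])$ is mapped by $f^{\circ k}$ into $U^{i+k}(r)$, and
its upper end lies in $U^i(r+1)$. Let $V'\subset V$ be the components of the
preimages of $U^{i+k}(r)\subset U^{i+k}(r/2)$ which contain this arc. Put
$W_j=f^{\circ j}(V)$. No $W_j$ meets its antipode, since $W_k$ does not. So each
$W_j$ contains at most one critical value, and all of them are disks.

Suppose that the same critical point lies in $W_a$ and in $W_b$, with
$0<e=b-a\le L/10$. Its image under $f^{\circ(k-b)}$ lies in both $W_k$ and
$W_{k-e}$, and follows the cycle for $e$ steps. So $W_{k-e},\dots,W_{k-1}$ are the
pullbacks of $W_k$ along the cycle, and $W_{k-e}\subset W_k$. It follows that
$W_a\subset W_{a+e}\subset W_{a+2e}\subset\cdots$. Thus the critical point lies in
one of $W_{k-e+1},\dots,W_k$, where $f$ is univalent. This is impossible. Since
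$k\le L+3$, the degree of $f^{\circ k}$ on $V$ is therefore bounded, and
$\md(V\smallsetminus\overline{V'})\ge cr$.

If $V$ contains the center of $U^i$, then $V$ is the pullback along the cycle, and
$V'\subset U^i(r)$. If not, the diameter of $V'$ is at most $Ce^{-cr}$ times its
distance from this center. Since $V'$ meets $U^i(r+1)$, we again have
$V'\subset U^i(r)$. This proves the claim.

\step{Fourth Step (The contradiction).} At each good time, the image of $z$ lies
in some $\overline{U_j(r)}$. The point $\A(z)$ is also doubly visible, and some
time is good for both. Then some $\overline{U_j(r)}$ meets the antipode of another,
contrary to the First Step.
\end{proof}

\begin{lem}\label{circle}
For any $t$, a circle $|s|={\rm constant}$ which meets $\Lt$ also meets
$\Lt\cap\partial\HO$.
\end{lem}

\begin{proof}
The circle crosses the rays of the Fjord Theorem, so it is not contained in $\Lt$.
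Take an endpoint of a maximal arc (or point) of the circle lying in $\Lt$. Nearby
points outside $\Lt$ either lie in $\HO$ or have a different rotation number. In
the second case the intervening arc crosses one of those rays.
\end{proof}

\begin{proof}[\bf Proof of Part (a)]
Let $t=p/n$, and let $s_*$ be a finite point of $\Lt\cap\partial\HO$. For this
parameter $\beta$ is defined on the whole half-plane. The ray of angle $\theta$
lands at a fixed point of $g$, which is either repelling or has multiplier $1$
\cite{M1}.

Suppose that it is repelling. Then the hypotheses of Lemma~\ref{tails}(ii)
concerning $\sigma$ and $\Psi$ hold, with one value of $Q$, throughout a
neighborhood of $s_*$. Choose $N>CQ^3$. For $s_*$, a compact fundamental domain
near the tip of the closed cone $\theta+\overline{\mathcal V}$ is mapped by
$\beta$ into $\Psi(\D)$. This persists for nearby $s$. Pulling back by the local
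inverse of $g$, we see that $\beta$ is defined on the entire cone. So \eqref{hyp}
holds for $s\in\HO$ close to $s_*$, contradicting the lemma.

Thus $g$ has a fixed point of multiplier $1$. Its cycle has odd period, so its
antipode is a second such cycle. Consider the complex family $z^2(a-z)/(1+bz)$
with $ab\ne-1$. The parameters with two such cycles form a constructible set. If
this set were infinite, it would contain an algebraic curve. Along this curve all
four critical points are accounted for by Fatou's theorem, so the only attracting
cycles are $0$ and $\infty$, and the family is stable. McMullen
\cite[Theorem 2.2]{Mc} has shown that a stable algebraic family consists either of
mutually conjugate maps or of Latt\`es maps. Neither is possible here, since each
conjugacy class contains only finitely many $(a,b)$, and Latt\`es maps have no
attracting points.

So $\Lt\cap\partial\HO$ is finite. But a non-trivial limb meets every large
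circle, and this would contradict Lemma~\ref{circle}.
\end{proof}

\section{Rotation Numbers close to an Odd Denominator.}\label{s4}

We keep the notation of Section~\ref{s3}.

\begin{theorem}\label{barrier}
Let $N$ be $n$-large, and let $0<|t-p/n|<1/(nN)$. If $\rho(\vt)$ is close enough
to $t$, and $|\bb(s)|$ is close enough to $1$, then $\Omega_{N^c}$ exists and has
type $p$.
\end{theorem}

The proof is by continuity, and is based on the following.

\begin{lem}\label{improve}
Let $K$ be $n$-large, and assume \eqref{hyp} with $N\ge K^C$. If $\xi\in\Omega_K$
and the type is $p$, then $\xi\in\Omega_{K^2}$.
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{barrier} (assuming Lemma~\ref{improve})]
Put $K=N^c$. Let $t_1$ be a rational with odd denominator, lying between $p/n$ and
$t$ and very close to $p/n$. The angles $\vt$ with $\rho(\vt)$ between $t_1$ and
$p/n\pm1/(nN)$, on the side of $t$, form a compact arc. By \eqref{close} this arc
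misses $\Theta$. Hence the parameters with $\vt$ in this arc, and with $|\bb(s)|$
close enough to $1$, form a connected set $\mathcal U$ on which \eqref{hyp} holds.
On $\mathcal U$ the point $\xi$ varies continuously. Let
$\mathcal G\subset\mathcal U$ be the subset where $\xi\in\Omega_K$ with type $p$.
It is open, since a slightly smaller flat disk persists under perturbation.

It is also closed. For suppose that $s_j\in\mathcal G$ converges to
$s\in\mathcal U$. A Hausdorff limit of the sets $\overline\Omega_K$ is a symmetric
continuum in $\C^*$ containing $\xi$. At each of its points, either the flat disks
have a univalent limit, or they shrink to a fixed point of $g$ with
$|g'-1|\le C/K$. In both cases the point lies in $E_{cK}$. So
$\xi\in\Omega_{cK}$ with type $p$, and Lemma~\ref{improve} shows that
$s\in\mathcal G$.

Finally, $\mathcal G$ is not empty. Let $s$ tend to $\infty_{t_1}$ along
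$\mathcal R_{\vt_{t_1}}$. In the coordinate $u=z/q$, the map tends to
$u\mapsto e^{2\pi it_1}u(1-u)$, locally uniformly for $u\ne0$. The antipode of the
cycle of $\xi$ tends to the repelling cycle on which the external rays with angles
in $\Theta$ land. (Compare the proof of \cite[Theorem 3.5]{BBM}.) As $t_1\to p/n$,
this is the cycle which merges with the fixed point $u=0$ \cite[\S4]{M2}. Now
choose $\eps$ small, then $t_1$ close to $p/n$, and then $|q|$ large. The annulus
$1/(\eps|q|)<|z|<\eps|q|$ then contains $\xi$, and $g(z)/z$ is as close to $1$ as
we please on a slightly larger annulus. So it lies in $\Omega_K$, with type $p$.
Therefore $\mathcal G=\mathcal U$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{improve}]
Put $K_1=K^\kappa$ and $\ell=\log K_1$, where $\kappa$ is a small absolute
constant. The exponents $c,C$ below do not depend on $\kappa$. We write $o(1)$ for
quantities which tend to zero uniformly as $K\to\infty$.

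\step{First Step (A maximal belt).} By Lemma~\ref{gain} we have
$\md A_{2K_1}\ge\frac cn\log K$. So Lemma~\ref{belt} applies to $K_1$ and gives a
belt. Multiply its coordinate by $n$. Then $Z$ is defined modulo $n$, the
antipodal map becomes $\bar Z+n/2$, and the height is $h\ge c\log K\ge10\ell$. On
$S_{h-1}$ we have $F^{\circ j}(Z)=Z+jp+O(K_1^{-1/4})$ for $j\le n$. The map $g$
becomes $Z+X(Z)$, with $|X|\le K_1^{-1/4}$. Let $M(y)$ be the maximum of $|X|$ on
the line $\im Z=y$. Then $\log M$ is even and convex.

If $M(h-\ell)\le K_1^{-b}$, then $\psi(S_{h-\ell-1})$ lies in $\Omega_{K_1^b/4}$.
For large $b$, Lemma~\ref{gain} would give
$n\md A_{2K_1}\ge2(h-\ell-1)+cb\ell$. But $n\md A_{2K_1}\le2h+6$. Hence
$$M(h-\ell)\ge K_1^{-C},\qquad\text{and so}\qquad
M(y+1)\le CM(y)\quad\text{for }0\le y\le h-\ell/2.$$

Since $f$ commutes with $g$, we have $X\circ F^{\circ j}=X\,(1+O(K_1^{-1/4}))$.
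Since $p$ is prime to $n$, it follows that $X$ is nearly $1$-periodic. Averaging
over integer translations, we get
$$X(Z)=\sum_j a_je^{2\pi ijZ}+o\big(M(\im Z)\big)\qquad\text{on }S_{h-\ell/2}.$$
Here $a_{-j}=(-1)^j\,\overline{a_j}$, by symmetry and \emph{because $n$ is odd}.

Koebe's theorem shows that $|X|\le Cn/K$ at points of $\Omega_K$. This set
contains a continuum of diameter $1$ starting on the real axis. By the two
constants theorem and near periodicity, $M(0)\le K^{-c}$.

\step{Second Step (A dominant term).} On $[0,\,h-\ell/2-2]$ the function $M(y)$ is
comparable with $\max_j|a_j|e^{2\pi|j|y}$. The largest index $\nu\ge0$ which
attains this maximum is therefore bounded, and it is nondecreasing in $y$. So it
is constant on some subinterval of $[h-\ell,\,h-\ell/2-2]$ of length $c\ell$. Let
$y_1$ be the midpoint. If $\kappa$ is small then $\nu\ge1$, because
$|a_0|\le CM(0)$ is much less than $K_1^{-C}$. Within bounded distance of the line
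$\im Z=y_1$ we have
$$X=a_{-\nu}e^{-2\pi i\nu Z}(1+o(1)).$$
Put $w=e^{2\pi i\nu Z}/(2\pi i\nu a_{-\nu})$. Then $g$ takes the form
$w\mapsto w+1+o(1)$. The line $\im Z=y_1$ covers a circle $|w|=R$ exactly $\nu n$
times, where $K_1^{1/5}\le R\le K_1^C$. The same holds near $\im Z=-y_1$.

\step{Third Step (Counting petals).} Here we use a finite version of Fatou's
argument. The disk $|w-R|<R/2$ has $2\nu n$ copies in the belt. Put
$J=\lfloor0.9R\rfloor$. Each copy contains a critical value of $g^{\circ J}$.

For otherwise there is a univalent branch of $g^{-J}$ on this copy, given by
$w\mapsto w-J+o(R)$ for $|w-R|<R/20$. Let $\Phi(w)$ be the logarithm of this
branch, with values in the plane of $\log z$. The function $\log\psi$ is univalent
on $S_h$, so its nonlinearity near $\im Z=y_1$ is $O(1/\ell)$. Since $Z$ is a
multiple of $\log w$, up to a constant, we get
$|\Phi''/\Phi'|=(10+o(1))/R$ at $w=R$. But univalence on a disk of radius $R/2$
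requires $|\Phi''/\Phi'|\le8/R$.

Now $g$ has at most $2n$ critical values $v$ in $\C^*$. An orbit $g^{\circ i}(v)$
which enters one of the copies then moves to the right in the $w$-coordinate, so
it cannot enter another for $i<J$. Therefore $\nu=1$, and every one of these
orbits enters one of the copies.

The terms with $|j|\ge2$ are negligible at height $y_1$, and hence also at lower
heights. Thus on $S_{y_1+1}$ we have
\begin{equation}\label{model}
X=a_0+a_1e^{2\pi iZ}-\bar a_1e^{-2\pi iZ}+o\big(M(\im Z)\big),\qquad a_0\in\R,
\end{equation}
with $M(y)$ comparable to $|a_0|+|a_1|e^{2\pi|y|}$. In particular, $g$ is within
$1/10$ of $w\mapsto w+1$ as long as $R/2\le|w|\le c/M(0)$. So there is an integer
$m\le CR$ such that
\begin{equation}\label{stay}
g^{\circ i}(v)\in\psi(S_{y_1-3})\qquad\text{for all $v$, and for }m\le i\le K^c.
\end{equation}

\step{Fourth Step (The multiplier).} On the lines $\im Z=\pm y_1$, the quantity
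$|X|$ is comparable to $1/R$, which exceeds $Cn/K$. So $\Omega_K$ lies between
these lines, and $\xi$ corresponds to a zero of $X$ in $S_{y_1}$. By
\eqref{model}, at the height of any zero we have $M\le CM(0)$. If
$M(0)\le K^{-3}$, it follows that $\xi\in\Omega_{K^2}$, as required.

We now assume that $M(0)>K^{-3}$, and derive a contradiction. By the argument
principle $X$ has $2n$ zeros in $S_{y_1}$, modulo $n$. They must form the cycle of
$\xi$ and its antipode. Wherever $|X|\le cM(0)$, Equation~\eqref{model} gives
$$X'^2=-4\pi^2\big((X-a_0)^2+4|a_1|^2\big)+o\big(M(0)^2\big).$$
So at such points $|X'|$ is comparable to $M(0)$, while $|X''|\le CM(0)$, and
there is a zero within distance $C|X|/M(0)$. In particular $|\mu-1|\ge cK^{-3}$.
By Lemma~\ref{tails}(i), $\sigma\ge K^{-7}$.

A disk of radius $c\sigma$ about a zero is mapped univalently into itself by the
local inverse of $g$. If $c$ is small enough, this disk lies in the image of a
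univalent linearizing map $\Psi:\D\to\C^*$. Call these disks \df{traps}. Outside
the concentric disks of half the radius, $|X|\ge K^{-11}$.

\step{Fifth Step (No lingering).} Put $z_j=\beta(\theta+2^{-nj}i)$. Let $\gamma_j$
be the arc of the ray from $z_j$ to $g(z_j)=z_{j-1}$. We will show that some
$\gamma_j$ with $j\le K^C$ lies in a trap. All later arcs then lie in the same
trap, which must be that of $\xi$. Lemma~\ref{tails}(ii) will then give
$N\le K^C$, contrary to the hypothesis on $N$.

Let $P_i$ consist of $0$, $\infty$ and the points $g^{\circ i'}(v)$ with
$i'\le i$. Put $T=\lfloor R^{10}\rfloor$. If $\kappa$ is small, then $m+T\le K^c$.
Give $\mathcal Y=\Chat\smallsetminus P_{m+T}$ its hyperbolic metric, which has
total area at most $K$. We need three estimates.

{\bf(1)} \emph{At points of $S_{y_1+1}$ within distance $D\ge1$ of the lines
$\im Z=\pm y_1$, the hyperbolic metric of $\Chat\smallsetminus P_m$ is at least
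$c\,|dZ|/(D^C\log R)$.} Indeed, by the Third Step, each point of these lines is
within bounded distance of two points of $P_m$ whose separation is comparable to
$1/R$. Compare with the plane of $\log z$ punctured at these two points, and apply
the distortion theorem to $\log\psi$.

{\bf(2)} \emph{Let $O$ be the complement of $\psi(S_{y_1-1})$. Its area in
$\mathcal Y$ is at most $Cn^2R$.} Indeed, by \eqref{stay} there are at most $CnR$
punctures outside $\psi(S_{y_1-3})$. Choose horizontal lines, at a height between
$y_1-2$ and $y_1-1$, which stay $c/(nR)$ away from them. The logarithm of the
density has gradient at most $CnR$ on these lines, and the Gauss--Bonnet formula
gives the bound.

{\bf(3)} \emph{A subarc of $\gamma_j$ of length $\delta$ in $\mathcal Y$ has a
neighborhood, lying within distance $C/R$ of it, of area at least
$c\delta^2/(nR)$. For different $j$ these neighborhoods have bounded overlap.}
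Indeed, by \eqref{hyp} and \eqref{close}, the first $N/4$ images of $c_0$ avoid
the image under $\beta$ of the sector $\theta+\{|\re\omega|<\im\omega\}$. So
$\beta$ maps this sector into $\mathcal Y$, and does not increase hyperbolic
distances. In the sector, $\gamma_j$ has length $O(n)$. Take the
$1/R$-neighborhood there, and use the mean value and Cauchy--Schwarz inequalities.

Call $j$ \df{inner} if $z_j\in\psi(S_{y_1})$, and \df{outer} otherwise. Since
$z_j\to\xi$, every run of outer indices ends. We claim that each run has length at
most $T$. Otherwise let $j$ be the inner index which follows the run. The point
$z_j$ is near one of the lines $\im Z=\pm y_1$. So by (1) the arc $\gamma_j$ has
length at least $R^{-2}$ in $\Chat\smallsetminus P_m$. For $i\le T$, the map
$g^{\circ i}$ is a covering over $\Chat\smallsetminus P_{m+i}$, and it carries
$P_m$ into $P_{m+i}$. By the Schwarz lemma, each $\gamma_{j-i}$ therefore has
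length at least $R^{-2}$ in $\mathcal Y$. Take its subarc of length $R^{-2}$
starting at $z_{j-i}$. By (1), the neighborhood given by (3) lies in $O$. So (2)
gives $cT/(nR^5)\le Cn^2R$, which is false.

Now let $j$ be inner, with $\gamma_j$ not contained in a trap. Suppose that $z_j$
is at distance $D\le40\,n\log K$ from the lines $\im Z=\pm y_1$. By the Fourth
Step and (1), the arc $\gamma_j$ has length at least $K^{-12}$. By (3), there are
at most $K^{26}$ such indices.

The points $z_j$ cannot penetrate any deeper before the ray is trapped. For the
mean value of $X$ is real, and its other Fourier coefficients decay, so that
$|\im X|\le K^{-30}$ at distance $\ge30\,n\log K$ from these lines. Hence the
first $z_j$ at distance greater than $30\,n\log K+1$ would be preceded by more
than $K^{26}$ indices of the kind just counted.

So the ray is trapped after at most $(K^{26}+1)(T+1)+1$ steps. This completes the
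proof of Lemma~\ref{improve} and Theorem~\ref{barrier}.
\end{proof}

\section{Irrational Fjords.}\label{s5}

\begin{prop}\label{sum}
Let $t$ be irrational, and suppose that $\Lt$ contains a finite point $q^2$. Then
there are numbers $\log|q|+C\ge h_0\ge h_1\ge\cdots\ge0$ such that
\begin{equation}\label{rec}
h_k-h_{k+1}\ \ge\ \frac c{n_k}\log^+(n_{k+1}m_k)-C\,\frac{\log2n_k}{n_k},
\end{equation}
where $m_k=1$ if $n_k$ is odd, and $m_k=\min(1,h_{k+1})$ if $n_k$ is even.
\end{prop}

\begin{proof}
By Lemma~\ref{circle} we may assume that $q^2\in\partial\HO$. Consider a nearby
parameter in $\HO$. Let $h_k$ be the supremum of the heights of its belts with
angle $t$ and error $\min(1/10,\,2n_k^{-2})$, or zero if there are none. This
sequence is nonincreasing. Such a belt has no critical point at distance more than
$1$ from its edges, so $h_0\le\log|q|+C$, as in Lemma~\ref{basic}.

Take a belt for the index $k+1$, with height $h$. Put $n=n_k$, and
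$$\Delta=\tfrac12\min(h,1/n),\qquad K=\Delta\,n_{k+1}/10.$$
Suppose that $K$ is $n$-large. Then $|F^{\circ n}(Z)-Z-p_k|\le3/n_{k+1}$ on
$S_{h-\Delta/2}$. Hence $\psi(S_{h-\Delta})\subset\Omega_K$, with type $p_k$.
Corollary~\ref{extend} gives a belt with angle $p_k/n_k$, error $K^{-c}$, and
height at least $h-\Delta+\frac cn\log K$. This belt is admissible for $h_k$. We
obtain \eqref{rec} with $m_k=\min(1,h_{k+1})$, whatever the parity of $n_k$. (If
$K$ is not $n$-large, the right side is negative.)

Now let $n$ be odd. If $h_{k+1}\ge1/n$, the inequality just proved implies the one
with $m_k=1$. Suppose that $h_{k+1}<1/n$. We may assume that $n_{k+1}$ is
$n$-large. If our parameter is close enough to $q^2$, then Theorem~\ref{barrier}
applies with $N=n_{k+1}$, and Corollary~\ref{extend} gives
$h_k\ge\frac cn\log n_{k+1}$. So \eqref{rec} holds in this case also.

Thus any finite number of the inequalities hold near $q^2$. Now pass to a limit
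along a diagonal subsequence.
\end{proof}

\begin{proof}[\bf Proof of Parts (b) and (d)]
Since $n_{k+2}\ge2n_k$, the sum $\sum(\log2n_k)/n_k$ is bounded by an absolute
constant. Adding the inequalities \eqref{rec} for odd $n_k$ gives (b).

Assume \eqref{growth}. If $\Lt$ is not trivial, then $Y(t)<\infty$ by
Proposition~\ref{sum} and Lemma~\ref{arith}. If $Y(t)<\infty$, then $t$ has no
fjord by Part (c), which is proved below. If $t$ has no fjord, then $\Lt$ is not
trivial. This proves (d).
\end{proof}

\section{Rotation Numbers without Fjords.}\label{s6}

Let $t$ be irrational, and suppose that a path in $\HO$ lands at $\infty_t$. We
include the endpoint, where $f$ is the rotation by $t$, so that the path is a
compact interval. By a \df{family of belts} we mean a belt depending continuously
on the point of the path, with $F(Z)=Z+t$ at the endpoint. We take its angle
$\alpha$ to be the mean value of $F(Z)-Z$, which is real by symmetry. Throughout
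this section $k$ is large.

\begin{lem}\label{pin}
Consider a family of belts with height $h\le1$ and error $\eps\le h/10$. If
$1\le j\le h/(10\eps)$ and $P$ is odd, then
$R(Z)=\overline{F^{\circ j}(Z)}-P/2$ has no fixed point in $S_{h/2}$. Furthermore
$|\alpha-t|\le C\eps/h$ along the whole path.
\end{lem}

\begin{proof}
The map $R$ is a lift of $\A\circ f^{\circ j}$, and
$$|R(Z)-Z+2i\im Z-(j\alpha-P/2)|\le h/10.$$
So $R(Z)-Z$ has winding number zero along both boundary circles of $S_{h/2}/\Z$. A
zero of this function is a periodic point of $f$ in $\C^*$. There are none at the
endpoint, and in $\HO$ they are all repelling. So each zero has negative Jacobian,
and hence there are no zeros.

As $Z$ runs up the imaginary axis, $R(Z)-Z$ passes from the upper half-plane to
the lower. Up to homotopy it passes either to the right or to the left of the
origin, and by continuity the side is the same along the whole path. It is the
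right if $j\alpha-P/2>h/10$, and the left if $j\alpha-P/2<-h/10$. Since this holds
for every odd $P$, we have $|j\alpha-jt|\le2$. Take $j$ as large as possible.
\end{proof}

The next lemma is the standard truncation step of R\"ussmann type. (Compare
\cite{R}.)

\begin{lem}\label{kam}
Put $n=n_k$. Suppose that there is a family of belts with height $h$ and error
$(2n)^{-10}$. Then for any $\eps'\le(2n)^{-10}$ there is one with error $\eps'$
and height $h-\frac Cn\log(1/\eps')$, provided that this height is at least $1/n$.
\end{lem}

\begin{proof}
Let the error be $\eps\le(2n)^{-10}$, and write
$F(Z)=Z+\alpha+\sum_{j\ne0}\varphi_je^{2\pi ijZ}$. By Lemma~\ref{pin},
$|\alpha-t|\le Cn\eps$. Hence $\dist(j\alpha,\Z)\ge1/(4n)$ for $0<|j|<n$. Put
$$u(Z)=\sum_{0<|j|<n}\frac{\varphi_je^{2\pi ijZ}}{e^{2\pi ij\alpha}-1}.$$
On $S_h$ we have $|u|\le Cn^2\eps$ and $|u'|\le Cn^3\eps$. The map
$Z\mapsto\psi(Z+u(Z))$ is again a chart. On $S_{h-\Delta}$, where
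$\Delta=C(\log2n)/n$, its error is at most
$$C\eps\,e^{-2\pi n\Delta}/\min(\Delta,1)+Cn^3\eps^2\ \le\ \eps/(2n).$$
Repeat this step until the error is at most $\eps'$.
\end{proof}

For an even denominator there is a cheaper way to reach the next one. It adapts
Yoccoz's complex form of the Denjoy estimate \cite{Y2}, with an approximate
reflection playing the role of the real structure.

\begin{lem}\label{even}
Let $n=n_k$ be even, and put $m=n_{k+1}$. Let $K\ge\log m$, with $(nK)^{10}\le m$.
If there is a family of belts with height $1/n$ and error $(nK)^{-10}$, then there
is one with height $K/m$ and error $(2m)^{-10}$.
\end{lem}

\begin{proof}
Put $p=p_k$, which is odd. To fix ideas, assume that $t>p/n$. Let
$$R=\overline{F^{\circ n/2}}-p/2,\qquad G=R\circ R=F^{\circ n}-p,\qquad X=G-{\rm id}.$$
By Lemma~\ref{pin} and Cauchy's estimates, both $R(Z)-\bar Z$ and $X$ have
$C^2$-norm at most $\delta=Cn^{-6}K^{-10}$ on $S_{1/(4n)}$. Let $B$ be a large
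absolute constant. We write $o(1)$ for quantities which tend to zero as
$k\to\infty$.

\step{First Step (An approximate axis).} The equation $\im R(Z)=\im Z$ defines a
periodic graph $\mathcal C$ of slope $O(\delta)$. On it, $x=R(Z)-Z$ is real. By
Lemma~\ref{pin} it never vanishes, so it is positive, as it is at the endpoint of
the path. Also $X=2x\,(1+O(\delta))$ on $\mathcal C$. The integral
$\ell=\int d(\re Z)/(2x)$ over one period of $\mathcal C$ is continuous along the
path. At the endpoint it equals $1/(nt-p)\in[m,2m]$. We work on the largest
subinterval, containing the endpoint, on which $m/4\le\ell\le4m$.

Let $Z_0$ be the point of $\mathcal C$ on the imaginary axis. Put
$Z_j=G^{\circ j}(Z_0)$ and $r_j=|X(Z_j)|$. We claim that, for $j\le10\ell$, the
derivative of $G^{\circ j}$ is constant up to a factor $1+o(1)$ on the disk
$|Z-Z_0|<BKr_0$.

Assume this up to time $j$. Since $R$ commutes with $G$, we get
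$|R(Z_j)-Z_j|\le r_j$. So $Z_j$ is within $Cr_j$ of $\mathcal C$, and $X(Z_j)$ is
nearly equal to the value of $2x$ at the nearest point. Thus the orbit follows
$\mathcal C$ to the right, making one turn in $\ell(1+o(1))$ steps, and
$\sum r_i\le C$. The image disks have radii about $BKr_i$. Hence the total
distortion up to time $j+1$ is at most $C\delta BK\sum r_i=o(1)$. This proves the
claim.

\step{Second Step (A Fatou coordinate).} In the coordinate $(Z-Z_0)/X(Z_0)$, the
map $G$ is within $o(1)$ of the unit translation, in the $C^1$ sense, on the disk
of radius $BK$. So there is a univalent map $\Psi$ on $D_{BK/2}$, depending
continuously on the parameter, with $\Psi(0)=Z_0$ and $\Psi(w+1)=G(\Psi(w))$. (See
\cite[\S2.5]{S}.) Extend it by this equation to the rectangle
$$|\im w|<BK/4,\qquad0\le\re w\le10\ell.$$
By the First Step, $\Psi'$ is nearly equal to $X\circ\Psi$ there. In particular
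$\Psi$ is univalent, and $\mathcal C$ stays within bounded distance of the real
$w$-axis.

The maps $Z+1$, $\bar Z+\frac12$ and $F$ all commute with $R$ and $G$, and have
derivatives of modulus $1+o(1)$. So in the $w$-coordinate they are defined for
$|\im w|<BK/20$, have bounded derivative, and commute with $w\mapsto w+1$. By the
decay of Fourier coefficients, they differ from translations or glide reflections
by $O(e^{-cBK})$ for $|\im w|<BK/40$. Choose $B$ so that this is $O(m^{-30})$.
After a bounded vertical shift of $w$, and up to errors $O(m^{-30})$, the three
maps become
$$w+\omega,\qquad\bar w+\omega/2,\qquad w+\tau,$$
with $\omega$ and $\tau$ real. Here $\omega=\ell(1+o(1))$ and
$n\tau-p\omega=1+O(m^{-29})$.

\step{Third Step (The new chart).} Put $y_1=BK/100$. One turn of the line
$\im w=y_1$, closed up by a segment of length $O(m^{-30})$, bounds a symmetric
annulus together with its antipode. Let $W$ be the coordinate of a chart for this
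annulus, ranging over $S_{h'}$. The harmonic function
$$\frac{\im W}{h'}-\frac{\im w}{y_1}$$
is bounded, and is $O(m^{-30})$ along the two long sides of the annulus. Since
$\ell/y_1\ge m^{1/2}$, it is $O(m^{-30})$ throughout $3\ell\le\re w\le7\ell$.
Hence $dW/dw$ is constant up to a factor $1+O(m^{-30})$ for $|\im w|\le y_1/2$.
This constant must be $1/\omega$.

So we have a family of belts with height $y_1/(3\omega)\ge K/m$, error less than
$(2m)^{-10}$, and angle $p/n+1/(n\omega)+O(m^{-10})$. Applying Lemma~\ref{pin} to
it, we get $1/\omega=nt-p+O(m^{-8})$. Hence $m/2\le\ell\le3m$ on our subinterval,
which must therefore be the whole path.
\end{proof}

\begin{proof}[\bf Proof of Part (c)]
Suppose that $Y(t)<\infty$. Then the numbers
$w_k=\lim_j\Lambda_k\circ\cdots\circ\Lambda_j(0)$ are finite. They satisfy
$w_k=\Lambda_k(w_{k+1})\ge(\log n_k)/n_k$. Let $C_1$ be a large constant, and put
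$H_k=C_1w_k$. Fix a large $k_0$. After discarding an initial part of the path, the
chart $e^{2\pi iZ}$ gives a family of belts with height $H_{k_0}$ and error
$(2n_{k_0})^{-10}$. We show by induction that the same holds for every $k\ge k_0$,
along this same path.

Put $n=n_k$, $m=n_{k+1}$ and $K=mH_{k+1}\ge\log m$. If $n$ is odd, then
$H_k-H_{k+1}=\frac{C_1}n\log m$, and Lemma~\ref{kam} applies with
$\eps'=(2m)^{-10}$. If $n$ is even, then
$$H_k-H_{k+1}=\frac{C_1}n\log(n+mw_{k+1})\ \ge\ \frac{\sqrt{C_1}}n\log(nK).$$
If $m<(nK)^{10}$, Lemma~\ref{kam} again applies with $\eps'=(2m)^{-10}$. Otherwise
we apply it with $\eps'=(nK)^{-10}$, and then use Lemma~\ref{even}. This completes
the induction.

Now fix a finite point of the path. Its Julia set is symmetric and connected, so
it meets the core circle of each belt. On this circle $F^{\circ n_k}-p_k$ has
derivative close to $1$, and moves points by at most $2/n_k$, which is much less
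than $H_k$. By Koebe's theorem, the derivative of $f^{\circ n_k}$ in the metric
$|dz/z|$ is bounded at some Julia point, uniformly in $k$. This is impossible for
a hyperbolic map.
\end{proof}

\appendix
\section{Arithmetic of the function $Y$}

Each $\Lambda_k$ is increasing. So any sequence $w_k\ge0$ with
$w_k\ge\Lambda_k(w_{k+1})$ satisfies $Y(t)\le w_0$. Also
$$\Lambda_k(w)\le(1+1/n_k)\,w+(\log n_{k+1})/n_k,\qquad\prod(1+1/n_k)<\infty.$$
Hence $Y(t)$ is finite for every Brjuno number.

\begin{lem}\label{arith}
Assume \eqref{growth}. If some nonincreasing sequence $h_k\ge0$ satisfies
\eqref{rec}, for some positive constants, then $Y(t)<\infty$.
\end{lem}

\begin{proof}
Put $e_k=\sum_{j\ge k}(\log2n_j)/n_j$, so that $e_k\le C(\log2n_k)/n_k$. Let
$w_k=A(h_k+e_k)$, with $A$ large. If $n_k$ is even, then
$$n_k+n_{k+1}w_{k+1}\le n_k+A\,n_{k+1}h_{k+1}+AC\log2n_{k+1}.$$
Using \eqref{growth} and the bound $h_{k+1}\le h_0$, we find that in both parities
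$$n_k\big(\Lambda_k(w_{k+1})-w_{k+1}\big)\le
\log^+(n_{k+1}m_k)+(C'+2\log A)\log2n_k,$$
where $C'$ does not depend on $A$ or $k$. By \eqref{rec}, the right side is at
most $n_k(w_k-w_{k+1})$ once $A$ is large enough.
\end{proof}

In particular we may take $h_k=0$ whenever the partial quotients which follow odd
denominators are bounded. Under \eqref{growth}, such a number has no fjord,
however large its Brjuno sum. This covers the second example in the Introduction.

\end{document}
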